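\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{open}{Open Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Tight Bounds for Multivariate Regression Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bern and Eppstein extended regression depth from hyperplanes to $k$-flats in
$\R^d$, and conjectured that the largest depth one can guarantee for $n$ points
is a $1/((k+1)(d-k)+1)$ fraction of $n$. Flats this deep are known to exist.
We complete the proof of the conjecture, for all $k$ and $d$, by constructing
sets of $n$ points in which no $k$-flat has depth more than
$\lceil n/((k+1)(d-k)+1)\rceil+k$. It follows that the projective center point
and center transversal theorems of Karasev and Matschke are sharp in all
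dimensions, and that their projective Tverberg theorem is asymptotically sharp.
\end{abstract}

\section{Introduction}

In multivariate regression one explains $d-k$ response variables as affine
functions of $k$ explanatory variables, and so fits a $k$-flat to a set of
points in $\R^d$. The \emph{regression depth} of such a fit measures how much of
the data must be discarded before the signs of the remaining residuals show it
to be a bad one. Rousseeuw and Hubert~\cite{RH99} defined this quantity for
hyperplanes, and Bern and Eppstein~\cite{BE02} for flats of every dimension.
The first question about any notion of depth is how deep a fit can be promised
for arbitrary data. Let $R(d,k)$ be the least constant such that every set of
$n$ points has a $k$-flat of depth at least $\lceil n/R(d,k)\rceil$. Bern and
Eppstein proved that this constant is finite, and conjectured that
\[
R(d,k)=(k+1)(d-k)+1 .
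\]

The number $(k+1)(d-k)$ is the dimension of the space of $k$-flats, and a center
point argument in that space shows that $R(d,k)$ is at most the conjectured
value~\cite{KM14}. There is reason to suspect such an argument of being wasteful.
It protects the fit against every direction of motion in a space of dimension
$(k+1)(d-k)$, whereas regression depth tests only a $(d-1)$-parameter family of
double wedges. One might therefore hope for flats of depth $\Omega(n/d)$ for
every $k$, as there are for $k=0$ and $k=d-1$.

This paper shows that nothing is wasted, and so proves the conjecture. For all
$k$, $d$, and $n$, we construct $n$ points for which every $k$-flat has depth at
most
\[
\left\lceil\frac{n}{(k+1)(d-k)+1}\right\rceil+k .
\]
This determines the worst-case depth of the deepest flat to within an additive
$k$. For $k$ near $d/2$, only about a $4/d^2$ fraction of the points can be
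guaranteed. The explanatory variables in our examples are the powers
$s,s^2,\dots,s^k$ of a single number, so the worst case already arises in
polynomial regression.

After surveying related results (Section~\ref{prevsec}) and fixing notation
(Section~\ref{defsec}), we solve a simplified problem in which the data form
$k+1$ clusters and the flat is replaced by one center for each cluster
(Section~\ref{clustersec}). We then place the clusters in $\R^d$ so that a
$k$-flat can do no better than a choice of centers, which proves the conjecture
(Section~\ref{mainsec}). The last two sections apply the construction to
Tverberg partitions and center transversals (Section~\ref{tversec}) and to flats
of complementary dimensions (Section~\ref{dualsec}). Open problems are stated
where they arise.

\section{Previous Work}\label{prevsec}

For $k=0$, regression depth is halfspace depth, and $R(d,0)=d+1$ by Rado's center
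point theorem~\cite{Rad46}. For hyperplanes, Rousseeuw and
Hubert~\cite{RH99,RH99b} conjectured that $R(d,d-1)=d+1$, and Amenta, Bern,
Eppstein, and Teng~\cite{ABET00} proved it. Mizera~\cite{Miz02} obtained a lower
bound on maximal regression depth from a general theory of depth in parametric
models.

Bern and Eppstein~\cite{BE02} proved the first bounds for intermediate $k$,
including $R(d,1)\le 2d-1$. They also showed that $R(3,1)=5$, using a dual
arrangement of five groups of nearly parallel planes. Karasev and
Matschke~\cite{KM14} proved a projective center point theorem that, in the
language of regression, gives $R(d,k)\le(k+1)(d-k)+1$ for all $k$ and $d$. They
also proved Tverberg and center transversal versions of it. Schnider and
Sober\'on~\cite{SS23} studied the Tverberg version for hyperplanes and an
arbitrary number of parts. As far as we know, examples matching the conjectured
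value have been published only for $k=0$, for $k=d-1$, and for lines in $\R^3$.

Our construction borrows three ideas. Dividing the data into equal groups, and
defeating each flat at the cost of one group, is the plan of the five-group
example in~\cite{BE02}. Rapidly growing coordinates were used to
build extremal point sets by Bukh, Matou\v{s}ek, and Nivasch~\cite{BMN11}, and to
bound the halfspace depth of lines by Bukh and Nivasch~\cite{BN12}. Reading the
sign of a polynomial from its dominant monomial is familiar from Newton polygons
and from patchworking~\cite{IV96}.

\section{Definitions}\label{defsec}

Throughout, $0\le k<d$, and we write
\[
b=d-k,\qquad R^*=(k+1)b+1 .
\]
A data point is a pair $(x,y)$, with explanatory part $x=(x_1,\dots,x_k)$ and
response $y\in\R^b$. We embed $\R^d$ in projective space by adding a homogeneous
coordinate $x_0$, equal to $1$ at every data point. The equations
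$x_0=\dots=x_k=0$ define a $(b-1)$-flat $V$, the flat at \emph{vertical infinity}.
A linear form vanishes on $V$ exactly when it does not involve $y$. A $k$-flat is
\emph{vertical} if it meets $V$. The other $k$-flats are the graphs of the affine
maps from $\R^k$ to $\R^b$.

Two nonzero linear forms $u$ and $w$ determine the closed \emph{double wedge}
$\{uw\ge0\}$, bounded by the hyperplanes $u=0$ and $w=0$. When $u=-w$, the double
wedge degenerates to a hyperplane.

\begin{defn}[\cite{BE02}]
The \textbf{regression depth} of a $k$-flat $F$ is the smallest number of data
points in a double wedge $\{uw\ge 0\}$ for which $u$ vanishes on $V$ and $w$
vanishes on $F$.
\end{defn}

Thus, to show that $F$ is shallow, we must find such forms $u$ and $w$ that have
strictly opposite signs at all but a few of the points. Note that removing data
points cannot increase depth.

\section{Clusters and Safe Regions}\label{clustersec}

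In this section the data form $k+1$ sequences of points in $\R^b$, and an
adversary chooses a center for each sequence. We must answer with one direction
$v$, in which all points are compared with their centers. After deleting a few
points, we want the differences to be negative throughout one sequence, to pass
from negative to positive in each earlier sequence, and to pass from positive to
negative in each later one. The centers may be arbitrarily far away, so we need
margins that grow with them.

Fix a positive integer $m$, and for a point $q$ let $N(q)=1+\|q\|_1$.

\begin{defn}
A \textbf{cluster} in $\R^b$ is a sequence $C$ of $(b+1)m$ points, divided into
consecutive \textbf{groups} $G_0,\dots,G_b$ of $m$ points each. Its \textbf{tail}
is obtained by omitting $G_0$. A vector $v$ \textbf{increases} on $C$ if
$v\cdot p$ is strictly increasing along $C$. Given a center $q\in\R^b$, the
\textbf{value} of a point $p$ of $C$ is $v\cdot(p-q)$. We say that $v$ makes the
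pair $(C,q)$
\begin{itemize}
\item \textbf{$\eps$-positive} if all values in the tail are at least
$\eps N(q)$;
\item \textbf{$\eps$-negative} if, for some $j\ge1$, all values outside $G_j$ are
at most $-\eps N(q)$;
\item \textbf{$\eps$-falling} if, whenever $p$ precedes $p'$ in the tail and
$v\cdot p\le v\cdot p'$, the values of $p$ and $p'$ are either both at least
$\eps N(q)$ or both at most $-\eps N(q)$.
\end{itemize}
\end{defn}

An $\eps$-positive pair is also $\eps$-falling. The next lemma gives each cluster
a \emph{safe region} $S_i$. If all centers are safe, one fixed vector makes all
clusters positive. If not, we attack the last cluster whose center is unsafe.

\begin{lemma}\label{safe}
For all $b\ge1$ there exist clusters $C_0,\dots,C_k$ in $\R^b$, sets
$S_0,\dots,S_k\subset\R^b$, a finite set $U\subset\R^b$ of vectors with first
coordinate $1$, a vector $z\in U$, and a number $0<\eps\le1$, with the following
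properties.
\begin{itemize}
\item[(A)] The vector $z$ increases on each $C_i$, and makes $(C_i,q)$
$\eps$-positive for all $q\in S_i$.
\item[(B)] Suppose that $q_i\notin S_i$, and that $q_\ell\in S_\ell$ for all
$\ell>i$. Then some $v\in U$ increases on $C_\ell$ for all $\ell<i$, makes
$(C_i,q_i)$ $\eps$-negative, and makes $(C_\ell,q_\ell)$ $\eps$-falling for all
$\ell>i$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $b$. For $b=1$, let every cluster consist of the numbers
$\frac1m,\frac2m,\dots,1$ followed by $3+\frac1m,3+\frac2m,\dots,4$. Take
$S_i=(-\infty,2]$, $z=1$, $U=\{1\}$, and $\eps=1/3$. If $q\le2$, the values in
the tail exceed $3-q\ge N(q)/3$. If $q>2$, the values in $G_0$ are at most
$1-q\le-N(q)/3$. This gives (A) and (B).

Now suppose that the objects have been constructed in $\R^b$. We construct
their counterparts in $\R^{b+1}$, and mark these with hats.

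\medskip\noindent\textit{The construction.}
Choose $K\ge1$ so that
\[
|v\cdot(p-q)|\le KN(q)\qquad\text{and}\qquad|v\cdot(p-p')|\le K
\]
for all $v\in U$, all cluster points $p,p'$, and all $q\in\R^b$. Let
\[
\rho=8K/\eps,\qquad \eta_i=\rho^{(k+2)(k+1-i)}\quad(-1\le i\le k),\qquad
H=\eta_{-1},\qquad \kappa_i=\frac1{\rho^{i+1}H}\quad(0\le i\le k).
\]
Then $\eta_i\ge\rho\ge 8K$, and $\kappa_iH\le1/\rho\le\eps/8$. In particular
$\kappa_i\le1$.

Identify $\R^b$ with the first $b$ coordinates of $\R^{b+1}$, and let
$g_i=\eta_ie_1+e_{b+1}$, where $e_1,\dots,e_{b+1}$ is the standard basis.
Let $p_i^*$ be the last point of $C_i$. The cluster $\hat C_i$ consists of the
\emph{old} points, those of $C_i$, followed by a group $G_{b+1}$ of \emph{new}
points
\[
p_i^*+\theta g_i,\qquad \theta=1+\tfrac1m,\ 1+\tfrac2m,\ \dots,\ 2 .
\]
We write a center for $\hat C_i$, uniquely, as $\hat q=q+\pi g_i$ with
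$q\in\R^b$ and $\pi\in\R$, and we define
\[
\hat S_i=\{\,q+\pi g_i : q\in S_i,\ \pi\le\kappa_iN(q)\,\}.
\]
Let $\hat z=(z,0)$. The set $\hat U$ consists of $\hat z$, the vectors
$(z,2K/\kappa_i)$, and the vectors $(v,-\rho^t\eta_i)$, for $0\le i\le k$,
$v\in U$, and $1\le t\le k+1$. Finally, let $\hat\eps=\eps/(4(1+H))$. Since
$N(q+\pi g_i)\le(1+H)(N(q)+|\pi|)$, it suffices to verify each required
inequality with $\hat\eps N(\hat q)$ replaced by
\begin{equation}\label{margin}
\tfrac{\eps}{4}\bigl(N(q)+|\pi|\bigr).
\end{equation}

For a vector $\hat v=(v,\mu)$ with $v\in U$, put
$\lambda_\ell=\hat v\cdot g_\ell=\eta_\ell+\mu$. With center $q+\pi g_\ell$, an
old point $p$ of $\hat C_\ell$ has value
\begin{equation}\label{value}
v\cdot(p-q)-\pi\lambda_\ell ,
\end{equation}
and the value of a new point exceeds that of $p_\ell^*$ by
$\theta\lambda_\ell$. We draw two conclusions.
\begin{itemize}
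\item[(I)] If $v$ increases on $C_\ell$ and $\lambda_\ell>0$, then $\hat v$
increases on $\hat C_\ell$.
\item[(P)] If $v=z$, $1\le\lambda_\ell\le\eps/(2\kappa_\ell)$, and
$\hat q\in\hat S_\ell$, then $\hat v$ makes $(\hat C_\ell,\hat q)$
$\hat\eps$-positive.
\end{itemize}
The first is immediate. For the second, the old points of the tail have value at
least $\eps N(q)-\pi\lambda_\ell$, and the new points have larger values than
$p_\ell^*$. If $\pi<0$, this lower bound is at least $\eps N(q)+|\pi|$. If
$0\le\pi\le\kappa_\ell N(q)$, it is at least $\eps N(q)/2$, and also
$|\pi|\le N(q)$. Either way it is at least (\ref{margin}).

Property (A) follows from (I) and (P), since for $\hat z$ we have
$\lambda_\ell=\eta_\ell\le H$. For property (B), let centers
$\hat q_\ell=q_\ell+\pi_\ell g_\ell$ be given for $\ell\ge i$, with
$\hat q_i\notin\hat S_i$ and $\hat q_\ell\in\hat S_\ell$ for $\ell>i$.
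Abbreviate $N_\ell=N(q_\ell)$.

\medskip\noindent\textit{Case 1: $\pi_i>\kappa_iN_i$.}
Here we sacrifice the new group. Take $\hat v=(z,2K/\kappa_i)$. By (I), $\hat v$
increases on every cluster. For $\ell>i$,
\[
\kappa_\ell\lambda_\ell\le\kappa_\ell H+2K\kappa_\ell/\kappa_i
\le 3K/\rho<\eps/2 ,
\]
so by (P) the later pairs are $\hat\eps$-positive and hence
$\hat\eps$-falling. In cluster $i$ we have $\pi_i\lambda_i\ge2KN_i$ and
$\lambda_i\ge2$. By (\ref{value}), every old point has value at most
\[
KN_i-\tfrac34\pi_i\lambda_i-\tfrac14\pi_i\lambda_i\le-\tfrac12(N_i+\pi_i).
\]
Hence $(\hat C_i,\hat q_i)$ is $\hat\eps$-negative, with $j=b+1$.

\medskip\noindent\textit{Case 2: $\pi_i\le\kappa_iN_i$.}
Now $q_i\notin S_i$, while $q_\ell\in S_\ell$ for $\ell>i$. The induction
hypothesis supplies a vector $v\in U$, together with an exceptional group $G_j$
of $C_i$. We will take $\hat v=(v,-M)$, choosing $M$ so that the effect of each
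later $\pi_\ell$ is either negligible or overwhelming. Specifically, choose $M$
from $\rho\eta_i,\rho^2\eta_i,\dots,\rho^{k+1}\eta_i$ so that, for every $\ell>i$,
\begin{equation}\label{gap}
|\pi_\ell|M\le\eps N_\ell/2\qquad\text{or}\qquad|\pi_\ell|M\ge4KN_\ell .
\end{equation}
This is possible because the two thresholds have ratio $\rho$, so each of the at
most $k$ later clusters rules out at most one of the $k+1$ candidates.

Since $M<\eta_{i-1}$, we have $\lambda_\ell>0$ for $\ell<i$, and $\hat v$
increases on the earlier clusters by (I). For $\ell\ge i$ put
$\nu_\ell=-\lambda_\ell=M-\eta_\ell$. Then
\[
2K\le M/2\le\nu_\ell\le M\le H .
\]
As $\nu_\ell>K$, the values of the new points of $\hat C_\ell$ are strictly
decreasing, and are smaller than the values of all its old points.

In cluster $i$, the old points outside $G_j$ have value at most
$-\eps N_i+\pi_i\nu_i$. If $\pi_i<0$, this is at most $-\eps N_i-|\pi_i|$. If
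$\pi_i\ge0$, then $\pi_i\nu_i\le\kappa_iHN_i\le\eps N_i/8$ and $\pi_i\le N_i$.
Either way the value is negative, with absolute value at least (\ref{margin}).
The new points have smaller values than the points of $G_0$, which lie outside
$G_j$. So $(\hat C_i,\hat q_i)$ is $\hat\eps$-negative, with the same $j$.

Finally, let $\ell>i$, and suppose that $p$ precedes $p'$ in the tail of
$\hat C_\ell$ and $\hat v\cdot p\le\hat v\cdot p'$. Both points must be old, so
$v\cdot p\le v\cdot p'$. By induction, $v\cdot(p-q_\ell)$ and
$v\cdot(p'-q_\ell)$ have the same sign, and their absolute values lie between
$\eps N_\ell$ and $KN_\ell$. The values under $\hat v$ are obtained by adding
$\pi_\ell\nu_\ell$. In the first alternative of (\ref{gap}), the signs do not
change, the absolute values remain at least $\eps N_\ell/2$, and
$|\pi_\ell|\le N_\ell$. In the second alternative we have
$|\pi_\ell|\nu_\ell\ge2KN_\ell$, so both values take the sign of $\pi_\ell$ and
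have absolute value at least
\[
|\pi_\ell|\nu_\ell-KN_\ell\ge\tfrac12KN_\ell+\tfrac14|\pi_\ell|\nu_\ell
\ge\tfrac12(N_\ell+|\pi_\ell|).
\]
In both alternatives the two values have a common sign and absolute value at
least (\ref{margin}). Thus $(\hat C_\ell,\hat q_\ell)$ is $\hat\eps$-falling.
\end{proof}

The clusters contain $(k+1)(b+1)$ groups in all. We now discard the initial group
of every cluster except $C_0$, which leaves $R^*$ groups, and record what we need
about them.

\begin{lemma}\label{pattern}
There exist nonempty sequences $D_0,\dots,D_k$ in $\R^b$, each consisting of
distinct points and with total length $R^*m$, and constants
$0<\delta\le1\le A$, with the following property. For any centers
$q_0,\dots,q_k\in\R^b$ there are a vector $v\ne0$, an index $i$, and a set $G$ of
$m$ points of $D_i$ such that, writing $f_\ell(p)=v\cdot(p-q_\ell)$,
\begin{itemize}
\item[(a)] $|v\cdot p|\le A$ for every point $p$ of every sequence;
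\item[(b)] if $\ell<i$ and $p$ precedes $p'$ in $D_\ell$, then
$f_\ell(p)\le-\delta$ or $f_\ell(p')\ge\delta$;
\item[(c)] $f_i(p)\le-\delta$ for all $p\in D_i\setminus G$, and
$v\cdot q_i\ge-A$;
\item[(d)] if $\ell>i$ and $p$ precedes $p'$ in $D_\ell$, then
$f_\ell(p)\ge\delta$ or $f_\ell(p')\le-\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Take the clusters of Lemma~\ref{safe}. Their points are distinct within each
cluster, because $z$ increases on them. Let $D_0=C_0$, and let $D_\ell$ be the
tail of $C_\ell$ for $\ell\ge1$. There are finitely many numbers $v\cdot p$ with
$v\in U$ and $p$ a cluster point. Let $A\ge1$ bound their absolute values, and
choose $0<\delta\le\eps$ so that any two unequal ones differ by at least
$2\delta$. We will always choose $v$ from $U\cup\{-z\}$, so (a) holds.

If $q_\ell\in S_\ell$ for all $\ell$, take $v=-z$ and $i=0$, and let $G$ be the
initial group of $C_0$. By (A), all values in all tails are at most $-\delta$.
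This gives (d) and the first part of (c), and (b) is vacuous.

Otherwise let $i$ be the largest index with $q_i\notin S_i$. Take $v$ from (B),
and let $G$ be the exceptional group of $C_i$. The first part of (c) is
immediate. In (b) we have $f_\ell(p')\ge f_\ell(p)+2\delta$, which implies the
claim. In (d), either $f_\ell(p)\ge f_\ell(p')+2\delta$, which implies the claim,
or $v\cdot p\le v\cdot p'$, and the claim holds because the pair is
$\eps$-falling.

In both cases some point $p$ of the full cluster $C_i$ has negative value.
Hence $v\cdot q_i>v\cdot p\ge-A$, which completes (c).
\end{proof}

\section{Shallow $k$-Flats}\label{mainsec}

Over the moment curve, a nonvertical $k$-flat is a polynomial of degree at most
$k$ with coefficients in $\R^b$. We arrange for its $\ell$th coefficient to act
as the center of $D_\ell$. A flat can escape this role by making one coefficient
so large that it also governs the residuals of other sequences. But such a
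coefficient gives all of its own sequence the same sign, and we will see that
spreading this sign to neighboring points creates no additional sign changes.

\begin{theorem}\label{main}
For all $0\le k<d$ and all $n$, there is a set of $n$ points in $\R^d$ with
respect to which every $k$-flat has regression depth at most
$\lceil n/R^*\rceil+k$.
\end{theorem}

\begin{proof}
Let $m=\lceil n/R^*\rceil$. Since we may remove points afterwards, it is enough
to construct $R^*m$ points for which every flat has depth at most $m+k$.

\medskip\noindent\textit{The point set.}
Concatenate the sequences $D_0,\dots,D_k$ of Lemma~\ref{pattern} into one
sequence $p_1,\dots,p_{R^*m}$. Let $B_\ell$ be the block of indices occupied by
$D_\ell$, and let $n_\ell$ be its first index. Fix a number
$L>4(k+1)A^2/\delta$, and define
\[
s_t=L^{4t},\qquad c_0=1,\qquad c_\ell=c_{\ell-1}L^{2-4n_\ell},\qquad
E_\ell(t)=c_\ell s_t^{\,\ell}.
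\]
We have $E_\ell(t)/E_{\ell-1}(t)=L^{4(t-n_\ell)+2}$. This ratio is at least $L^2$
for $t\ge n_\ell$, and at most $L^{-2}$ for $t<n_\ell$. Therefore
\begin{equation}\label{own}
E_\ell(t)\ge L^2E_{\ell'}(t)\qquad\text{for }t\in B_\ell\text{ and }\ell'\ne\ell.
\end{equation}
For $t\in B_\ell$, the $t$th data point has explanatory part and response
\[
x=(s_t,s_t^2,\dots,s_t^k),\qquad y=(-1)^\ell E_\ell(t)\,p_t .
\]
At the data points, the linear forms that vanish on $V$ are exactly the
polynomials of degree at most $k$ in $s_t$.

If a $k$-flat $F$ is vertical, some nonzero form $w$ vanishes on both $F$ and
$V$. Take $u=-w$. The double wedge is then the hyperplane $w=0$, which contains
at most $k$ data points. So assume that $F$ is not vertical, and write its
equation as
\[
y=\sum_{\ell=0}^k(-1)^\ell c_\ell\,x_\ell\,q_\ell,\qquad q_\ell\in\R^b .
\]
Apply Lemma~\ref{pattern} to these $q_\ell$ to obtain $v$, $i$, and $G$. We regard
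$G$ as a set of $m$ indices in $B_i$. The nonzero form
$w=v\cdot\bigl(y-\sum_\ell(-1)^\ell c_\ell x_\ell q_\ell\bigr)$ vanishes on $F$.
At the $t$th data point it equals
\begin{equation}\label{sum}
w(t)=\sum_{\ell=0}^k(-1)^\ell E_\ell(t)h_\ell(t),\qquad\text{where}\quad
h_\ell(t)=\begin{cases}v\cdot(p_t-q_\ell)&\text{if }t\in B_\ell,\\
-v\cdot q_\ell&\text{otherwise.}\end{cases}
\end{equation}
We will delete $G$ and at most $k$ further indices, and show that on the rest
$w(t)$ is nonzero and changes sign at most $k$ times.

\medskip\noindent\textit{Leading terms.}
Let $W_\ell=\max(1,|v\cdot q_\ell|)$. By (a), $|h_\ell(t)|\le2AW_\ell$. Call
$\ell$ \emph{heavy} if $W_\ell>2A$. If $\ell$ is heavy then, for all $t$, the
number $h_\ell(t)$ has the sign of $-v\cdot q_\ell$, and
$|h_\ell(t)|\ge W_\ell/2>\delta$.

Let $Z(t)=\max_\ell E_\ell(t)W_\ell$, and say that $\ell$ \emph{leads at} $t$ if
$E_\ell(t)W_\ell\ge Z(t)/L$. We need two facts.
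\begin{itemize}
\item[(L1)] If $\ell$ leads at $t$, $\ell'$ leads at $t'$, and $t<t'$, then
$\ell\le\ell'$. For if $\ell>\ell'$, the ratio
$E_\ell W_\ell/(E_{\ell'}W_{\ell'})$ is at least $1/L$ at $t$, and hence at least
$L^3$ at $t'$, so that $\ell'$ cannot lead at $t'$.
\item[(L2)] If $\ell$ leads at $t$ and $t\notin B_\ell$, then $\ell$ is heavy.
For (\ref{own}) gives $Z(t)\ge L^2E_\ell(t)$, and hence $W_\ell\ge L>2A$.
\end{itemize}

\medskip\noindent\textit{Labels.}
To each pair $(t,\ell)$ such that $t\notin G$ and $\ell$ leads at $t$, we attach
one or two labels from $\{0,\dots,k\}$:
\begin{itemize}
\item the label $\ell$, if $h_\ell(t)<\delta$;
\item the label $\ell+1$, if $h_\ell(t)>-\delta$ and $\ell<i$;
\item the label $\ell-1$, if $h_\ell(t)>-\delta$ and $\ell>i$.
\end{itemize}
For $\ell=i$ we always have $h_i(t)\le-\delta$. This is the first part of (c)
when $t\in B_i$. When $t\notin B_i$, the index $i$ is heavy by (L2), and the
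second part of (c) forces $v\cdot q_i>2A$. So every pair receives a label.
Moreover, if a pair has only one label $r$, then $|h_\ell(t)|\ge\delta$, and the
$\ell$th term of (\ref{sum}) has sign $(-1)^{r+1}$.

We claim that, for $t<t'$, no label of a pair $(t,\ell)$ exceeds a label of a pair
$(t',\ell')$. By (L1), $\ell\le\ell'$. The labels available to the indices
$0,1,\dots,k$ form the sets
\[
\{0,1\},\ \{1,2\},\ \dots,\ \{i-1,i\},\ \{i\},\ \{i,i+1\},\ \dots,\ \{k-1,k\},
\]
in this order, so the claim holds when $\ell<\ell'$. Suppose that $\ell=\ell'$.
If $\ell$ is heavy, or if $\ell=i$, the two pairs have the same single label.
Otherwise $t$ and $t'$ both lie in $B_\ell$, by (L2). For $\ell<i$, a violation
would mean $h_\ell(t)>-\delta$ and $h_\ell(t')<\delta$, contrary to (b). For
$\ell>i$, it would mean $h_\ell(t)<\delta$ and $h_\ell(t')>-\delta$, contrary
to (d). This proves the claim.

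\medskip\noindent\textit{The double wedge.}
Call an index $t\notin G$ \emph{settled} if all labels of all pairs $(t,\ell)$ are
equal, and let $r(t)$ be their common value. By the claim, the largest label seen
so far grows by at least one at each unsettled index, if we regard it as $0$
initially. Hence at most $k$ indices outside $G$ are unsettled. The claim also
shows that $r(t)$ is nondecreasing on the settled indices.

Let $t$ be settled. Every leading term of (\ref{sum}) has sign $(-1)^{r(t)+1}$.
Consider an index $\ell$ with $E_\ell(t)W_\ell=Z(t)$. If $\ell$ is heavy then
$|h_\ell(t)|\ge W_\ell/2$, and otherwise
$|h_\ell(t)|\ge\delta\ge\delta W_\ell/(2A)$. So this term has absolute value at
least $\delta Z(t)/(2A)$. The terms that do not lead have total absolute value at
most $2AkZ(t)/L$, which is smaller by our choice of $L$. Therefore $w(t)$ is
nonzero and has sign $(-1)^{r(t)+1}$.

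Along the settled indices, $(-1)^{r(t)}$ changes sign at most $k$ times. Placing
one simple root between consecutive settled values of $s_t$ at each change, we
obtain a polynomial $u$ of degree at most $k$ such that $u(s_t)$ has sign
$(-1)^{r(t)}$ for every settled $t$. Regarded as a linear form, $u$ vanishes on
$V$, and $uw<0$ at every settled point. The double wedge $\{uw\ge0\}$ therefore
contains at most $m+k$ data points.
\end{proof}

The opposite bound is the projective center point theorem of Karasev and
Matschke, applied to the flat $V$.

\begin{lemma}[{\cite[Theorem 1.2]{KM14}}]\label{km}
Every set of $n$ points in $d$-dimensional projective space has a $k$-flat of
regression depth at least $\lceil n/R^*\rceil$.
\end{lemma}

\begin{theorem}\label{exact}
For all $0\le k<d$, we have $R(d,k)=(k+1)(d-k)+1$.
\end{theorem}

\begin{proof}
Lemma~\ref{km} shows that $R(d,k)\le R^*$. If $0<R'<R^*$, then
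$\lceil n/R'\rceil>\lceil n/R^*\rceil+k$ for large $n$, so Theorem~\ref{main}
shows that $R'$ is not a valid constant.
\end{proof}

Our point sets are highly degenerate, but the bound does not depend on this.

\begin{theorem}\label{generic}
The set in Theorem~\ref{main} can be chosen in general position. For every
$\gamma>0$ there is an absolutely continuous probability measure on $\R^d$ such
that, for every $k$-flat $F$, some double wedge bounded by a hyperplane through
$V$ and a hyperplane through $F$ has measure at most $1/R^*+\gamma$.
\end{theorem}

\begin{proof}
For each $F$, we found forms $u$ and $w$ with $uw<0$ at all but
$\lceil n/R^*\rceil+k$ points. For a flat $F'$ near $F$, let $w'$ be the
orthogonal projection of $w$ onto the space of forms vanishing on $F'$. By
continuity, there are a neighborhood of $F$ and a positive radius such that, for
all $F'$ in the neighborhood, $uw'<0$ throughout the balls of that radius around
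the same points. The space of projective $k$-flats is compact, so one radius
serves for all flats. We may therefore move each point anywhere within its ball.
We may also replace each point by the uniform distribution of mass $1/n$ on its
ball, and taking $n$ large then gives the second statement.
\end{proof}

Some additive term in Theorem~\ref{main} is unavoidable. A $k$-flat can pass
through any $k+1$ of the points, so the bound is exact when $k+1\le n\le R^*$.

\begin{open}
Determine the worst-case depth of the deepest $k$-flat exactly, as a function of
$n$. Can the bound of Theorem~\ref{main} be attained with integer coordinates
bounded by a polynomial in $n$, for fixed $d$?
\end{open}

\section{Tverberg Partitions and Center Transversals}\label{tversec}

Bern and Eppstein also asked into how many parts a point set can be divided so
that a single $k$-flat has nonzero depth in every part. Let $\tau_{d,k}(n)$ be the
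largest number of parts that can be achieved for every set of $n$ points. Their
constant $T(d,k)$ is the least one for which
$\tau_{d,k}(n)\ge\lceil n/T(d,k)\rceil$ holds for all $n$.

\begin{lemma}[{\cite[Theorem 3.1]{KM14}}]\label{kmtver}
If $r$ is a prime power, then any $R^*(r-1)+1$ points in $d$-dimensional
projective space can be divided into $r$ parts so that some $k$-flat has nonzero
regression depth in every part.
\end{lemma}

\begin{theorem}\label{tverberg}
For all $0\le k<d$, we have $T(d,k)\ge R^*$, and
$\tau_{d,k}(n)=(1+o(1))\,n/R^*$ as $n\to\infty$.
\end{theorem}

\begin{proof}
A flat with nonzero depth in each of $r$ parts has depth at least $r$ in their
union. So Theorem~\ref{main} gives $\tau_{d,k}(n)\le\lceil n/R^*\rceil+k$, and
hence $T(d,k)\ge R^*$. For the lower bound, apply Lemma~\ref{kmtver} with the
largest prime $r\le\lceil n/R^*\rceil$, and add the unused points to any part.
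By the prime number theorem, $r=(1-o(1))\,n/R^*$.
\end{proof}

Karasev and Matschke further extended Lemma~\ref{km} to several measures at once.
The case $a=1$ below is the classical center transversal theorem.

\begin{lemma}[{\cite[Corollary 5.1]{KM14}}]\label{kmtrans}
Let $a$, $b$, and $t$ be positive integers. In projective space of dimension
$ta+b-1$, let a flat $V$ of codimension $a$ and probability measures
$\mu_1,\dots,\mu_t$ be given. Then there is a flat $F$ of codimension $b$ such
that every closed double wedge bounded by a hyperplane through $V$ and a
hyperplane through $F$ has measure at least $1/(ab+1)$ under each $\mu_j$.
\end{lemma}

\begin{theorem}\label{transversal}
For all $a$, $b$, and $t$, the constant $1/(ab+1)$ in Lemma~\ref{kmtrans} cannot
be increased.
\end{theorem}

\begin{proof}
Write the space of homogeneous coordinates as
$Y_1\oplus\dots\oplus Y_{t-1}\oplus Y_t$, where $Y_j=\R^a$ for $j<t$ and
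$Y_t=\R^a\times\R^b$. Let $V$ be the kernel of the map to $\R^a$ that adds the $t$
components lying in copies of $\R^a$. For $j<t$, let $\mu_j$ be the uniform
measure on the projective space of $Y_j$. The projective space of $Y_t$ has
dimension $a+b-1$, and $V$ meets it in its flat at vertical infinity for $k=a-1$.
Let $\mu_t$ be the uniform measure on the $n$ points of Theorem~\ref{main} in
this space.

Consider any flat $F$ of codimension $b$. Suppose first that some form $w$
vanishing on $F$ is nonzero on $Y_j$, for some $j<t$. Every form on $Y_j$ extends
to a form vanishing on $V$, so we can choose $u$ equal to $-w$ on $Y_j$. The
double wedge $\{uw\ge0\}$ then has $\mu_j$-measure zero.

Otherwise all forms vanishing on $F$ vanish on $Y_1,\dots,Y_{t-1}$. Their
restrictions to $Y_t$ then form a space of dimension $b$, and define a $k$-flat
there. Theorem~\ref{main} provides a pair of forms on $Y_t$, which extend to
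forms vanishing on $V$ and on $F$ respectively. Their double wedge has
$\mu_t$-measure at most $1/(ab+1)+a/n$. Since $n$ is arbitrary, the theorem
follows.
\end{proof}

\section{Flats of Complementary Dimensions}\label{dualsec}

Regression depth is defined by a pair of flats, of dimensions $k$ and $d-k-1$,
one of which is fixed. Bern and Eppstein asked whether the guaranteed depth is
unaffected by which of the two is fixed. The expression $(k+1)(d-k)$ is unchanged
when $k$ is replaced by $d-k-1$, so Theorems~\ref{exact} and~\ref{tverberg}
answer this question, and also the asymptotic form of its analogue for Tverberg
partitions.

\begin{theorem}
For all $0\le k<d$, we have $R(d,k)=R(d,d-k-1)$, and the ratio
$\tau_{d,k}(n)/\tau_{d,d-k-1}(n)$ tends to $1$ as $n\to\infty$.
\end{theorem}

Our proof does not explain this symmetry. It handles the explanatory variables
all at once, through the moment curve, and the response variables one at a time,
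by induction.

\begin{open}
Is there a direct transformation that turns a point set with no deep $k$-flat
into a point set with no deep $(d-k-1)$-flat?
\end{open}

\end{document}
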